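# Iterated Bing doubles, wreath products, and linking forms of finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cha's theorem that infinitely many amphichiral knots, among them the figure eight knot, have no slice iterated Bing double. The obstruction is the ordinary linking form of one finite cover of the zero-surgery manifold. The cover comes from two commutator identities in a wreath product. The same method recovers Cha's 2-torsion links at every depth of the Cochran–Orr–Teichner filtration and his theorem on homology cobordism of rational homology spheres.

## 1. Introduction and main results

In [1], Cha introduced Witt group valued invariants of towers of $p$-covers. Their purpose was to detect infection by a knot of finite concordance order along a curve deep in the derived series. In this paper we show that two classical pieces of information suffice for his three principal applications: (i) the linking form of a finite cover, and (ii) the cycle type of the permutation by which the infection curve acts on its sheets.

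Manifolds are compact, oriented and topological, and slice disks are locally flat. We write $[x,y]=xyx^{-1}y^{-1}$. Alexander polynomials are normalized by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$, so that $\Delta_K(-1)$ and $\Delta_K(i)$ are odd integers.

### 1.1. Iterated Bing doubles

Let $BD_n(K)$ be the $n$th untwisted iterated Bing double of a knot $K$. Our main goal is the following result.

**Theorem 1.1** (Cha [1, Theorem 1.6]). *For infinitely many amphichiral knots $K$, one of which is the figure eight knot, no $BD_n(K)$ is slice.*

We deduce it from a criterion. For a prime $q$, consider the condition

$$q\equiv 3 \bmod 4,\qquad q\nmid\Delta_K(-1),\qquad q\text{ has odd exponent in }\Delta_K(i). \tag{$*$}$$

**Theorem 1.2.** *If $K$ satisfies $(*)$ for some $q$, then $BD_n(K)$ is not slice for any $n\ge0$.*

Let $K_a$ be the genus one two-bridge knot with Seifert matrix $\left[\begin{smallmatrix}a&1\\0&-a\end{smallmatrix}\right]$. It is negatively amphichiral, and $K_1$ is the figure eight knot. The integers

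$$\Delta_{K_a}(-1)=4a^2+1,\qquad \Delta_{K_a}(i)=2a^2+1$$

are coprime. For odd $a$ the second is $3$ modulo $4$, so some prime $q\equiv3\bmod 4$ has odd exponent in it. Thus $K_a$ satisfies $(*)$ for every odd $a$, and Theorem 1.1 follows.

The proof of Theorem 1.2 occupies Sections 2 and 3. For a slice link, every 2-cover of the zero-surgery manifold has a metabolic linking form. We construct a 2-cover on which the infection curve acts with exactly one 4-cycle and no longer cycle. For the figure eight knot, the 3-torsion of this cover is $\mathbb Z_3\oplus\mathbb Z_3$, and none of its nonzero elements has self-linking zero.

Several proofs of Theorem 1.1 are known. Cha's follows the lifts of the infection curve through an explicit tower of graphs, computes twisted intersection forms, and evaluates norm residue symbols of their discriminants. Cha and Friedl [3] treated the first Bing double of the figure eight knot using twisted torsion of 2-group representations.

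Cha, Livingston and Ruberman [5] (for $n=1$) and Cha and Kim [4] showed that $K$ is algebraically slice if $BD_n(K)$ is slice. This is stronger than Theorem 1.2, and we do not reprove it. The shortest earlier route we know is Van Cott's [16]. It reduces to $n=1$ by covering link calculus and then invokes [5], which rests on the Witt group of Blanchfield forms, a satellite formula, injectivity of odd cabling on that group, and a theorem of Kawauchi.

The proof below needs no link diagrams, twisted intersection forms or Witt groups. Beyond Poincaré duality, its inputs are Stallings' theorem and the homology of cyclic covers of a knot.

The use of $p$-group covers, and of a 2-cover in which the infection curve lifts with different degrees, comes from [1]; see also [3, 14]. Our identity (2) is the familiar disjoint support trick for transformation groups (see e.g. [10]). Identity (1) parallels the three-term relation in [5]. The contribution here is to build the cover from these identities and to observe that its untwisted linking form is already an obstruction.

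### 1.2. Torsion in the solvable filtration

A link $L$ is *2-torsion* if $L\mathbin\#L$ is slice for some choice of disk basings. In Section 4 the same cover yields the following.

**Theorem 1.3** (Cha [1, Theorem 1.8]). *For every $n\geq 0$, infinitely many 2-torsion boundary links are $(n)$-solvable and not $(n+2)$-solvable.*

### 1.3. Homology cobordism

In Section 5 a four-fold cover yields the third application.

**Theorem 1.4** (Cha [1, Theorem 1.3]). *There are rational homology spheres $\Sigma_0,\Sigma_1,\dots$, no two of them homology cobordant, each admitting a homology equivalence to $\Sigma_0$. Their multisignatures, their Harvey invariants $\rho_n$, and their $\tilde\eta$-invariants for unitary representations factoring through the algebraic closure of $\pi_1$ all vanish.*

We finish with a brief proof of the invariance theorem [1, Theorem 1.1] itself, although nothing else here depends on it. We do not treat Cha's further result that $BD_n(K)$ determines the signature function of $K$.

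## 2. $p$-covers and linking forms

### 2.1. $p$-covers

By a *$p$-cover* of a connected space $X$ we mean the cover defined by a homomorphism $\pi_1(X)\to G$, where $G$ is a $p$-group of permutations of a finite set $\Omega$. It need not be regular or connected. A tilde denotes a preimage in the cover. The following inequality is well known (compare [6, 14]).

**Lemma 2.1.** *For a $p$-cover $\tilde X$ of degree $N$ and a subspace $A\subset X$,*
$$b_k(\tilde X,\tilde A;\mathbb Z_p)\le N\, b_k(X,A;\mathbb Z_p).$$

*Proof.* The left side is the dimension of $H_k(X,A;\mathbb Z_p[\Omega])$. A $p$-group acting on a nonzero finite $\mathbb Z_p$-vector space fixes a nonzero vector. Hence $\mathbb Z_p[\Omega]$ has a filtration with $N$ successive quotients, each the trivial module $\mathbb Z_p$. Apply the long exact sequences for the coefficients. ∎

Stallings' theorem [15] says that a map $X\to Y$ of connected spaces that is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms on all lower central quotients of $\pi_1$. Finite $p$-groups are nilpotent, so for such a map:

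**(S)** *Every homomorphism from $\pi_1(X)$ to a finite $p$-group factors through $\pi_1(Y)$.*

### 2.2. An obstruction to being slice

A closed 3-manifold $M$, possibly disconnected, has a nonsingular symmetric linking form $\operatorname{lk}$ on $\operatorname{Tors}H_1(M)$ with values in $\mathbb Q/\mathbb Z$. The form is *metabolic* if some subgroup $P$ satisfies $P=P^\perp$. In that case each primary part is metabolic too. The next lemma is a standard consequence of duality.

**Lemma 2.2.** *If $M=\partial W$ and $H_2(W)\to H_2(W,M)/\mathrm{Tors}$ is onto, then the linking form of $M$ is metabolic.*

*Proof.* Let $P$ be the kernel of $\iota\colon H_1(M)\to H_1(W)$. By exactness and the hypothesis, $P=\partial(\operatorname{Tors}H_2(W,M))$. Duality and universal coefficients give
$$\operatorname{Tors}H_2(W,M)\cong\operatorname{Tors}H^2(W)\cong\operatorname{Hom}(\operatorname{Tors}H_1(W),\mathbb Q/\mathbb Z),$$
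which we write as $c\mapsto\chi_c$. Under duality $\partial$ is the restriction $H^2(W)\to H^2(M)$. So $\operatorname{lk}(\partial c,y)=\pm\chi_c(\iota y)$ for every torsion class $y$. Therefore $y\in P^\perp$ if and only if $\iota y=0$. ∎

**Theorem 2.3.** *If $M$ is the zero-surgery manifold of a slice link, then every $p$-cover $\tilde M$ has a metabolic linking form.*

*Proof.* The exterior $W$ of the slice disks has boundary $M$. The group $H_1(W)\cong H_1(M)$ is free abelian, and $H_2(W)=0$. By (S), $\tilde M$ bounds a $p$-cover $\tilde W$ of $W$. Lemma 2.1 gives $b_2(\tilde W)\le b_2(\tilde W;\mathbb Z_p)=0$. So $H_2(\tilde W,\tilde M)\cong H^2(\tilde W)$ is finite, and Lemma 2.2 applies. ∎

## 3. Computation for iterated Bing doubles

### 3.1. Infection by a knot

Let $\alpha$ be a framed circle in a closed 3-manifold $M$, and let $E$ be the exterior of $K$. *Infection* replaces a tubular neighborhood of $\alpha$ by $E$. The meridian of $K$ is glued to a parallel of $\alpha$, and the longitude of $K$ to a meridian of $\alpha$. Call the result $M(K)$. The usual map $E\to S^1\times D^2$, a homeomorphism on the boundary, extends to a homology equivalence $f\colon M(K)\to M$.

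Let $E_r$ be the $r$-fold cyclic cover of $E$, for $r=1,2,4$, and let $\mathcal A$ be the Alexander module of $K$. We recall from [11] that
$$H_1(E_r)=\mathbb Z\oplus T_r,\qquad T_r=\mathcal A/(t^r-1)\mathcal A,$$
where $t$ acts as the deck transformation. The lift of the $r$th power of the meridian generates $\mathbb Z$, and the lifted longitude is null-homologous. Fox's formula gives
$$|T_1|=1,\qquad |T_2|=|\Delta_K(-1)|,\qquad |T_4|=|\Delta_K(-1)|\,\Delta_K(i)^2 .$$

**Proposition 3.1.** *Let $\tilde M$ be a finite cover of $M$ on whose sheets $\alpha$ acts with cycles of lengths $r_j\in\{1,2,4\}$. Let $\tilde M(K)$ be its pullback along $f$.*

1. *$H_1(\tilde M(K))\cong H_1(\tilde M)\oplus\bigoplus_jT_{r_j}$.*
2. *Suppose that exactly one $r_j$ is $4$, that $K$ satisfies $(*)$ for $q$, and that $H_1(\tilde M)$ has no $q$-torsion. Then the $q$-primary part of the linking form of $\tilde M(K)$ is not metabolic.*

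The proof uses the following observation.

**Lemma 3.2.** *Let $q\equiv3\bmod4$ be prime, and let $T$ be a finite abelian $q$-group with a metabolic linking form. If $T$ has an isometry $t$ with $t^2=-1$, then $|T|$ is a power of $q^4$.*

*Proof.* For every $x$ we have $\operatorname{lk}(x,tx)=\operatorname{lk}(tx,t^2x)=-\operatorname{lk}(x,tx)$, so $\operatorname{lk}(x,tx)=0$.

Choose $P=P^\perp$, and let $Q$ be maximal among the $t$-invariant subgroups on which the form vanishes. Put $R=Q+(P\cap Q^\perp)$. Then $R^\perp=Q^\perp\cap(P+Q)=R$. Any $x\in R$ is orthogonal to itself and to $Q$, so the form vanishes on the $t$-invariant subgroup $Q+\mathbb Zx+\mathbb Z\,tx$. By maximality $x\in Q$. Thus $Q=R=Q^\perp$, and $|T|=|Q|^2$.

Finally, $Q$ is a $\mathbb Z[i]$-module with $i$ acting as $t$. Its composition factors are copies of the field $\mathbb Z[i]/(q)$, which has $q^2$ elements. ∎

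*Proof of Proposition 3.1.* (1) The preimage of the neighborhood of $\alpha$ has one solid torus for each cycle, and $\tilde M(K)$ is obtained by replacing the $j$th of these by $E_{r_j}$. The map $H_1(\partial E_r)\to\mathbb Z\oplus T_r$ lands in $\mathbb Z$, where it agrees with the corresponding map for the solid torus. The formula follows by Mayer–Vietoris.

(2) By (1), all the $q$-torsion is the $q$-primary part $T$ of the single summand $T_4$. Its order is $q^{2e}$ with $e$ odd. Cycles representing elements of $T$ have multiples that bound in $E_4$, so their linking numbers can be computed inside $E_4$. Hence the deck transformation $t$ of $E_4$ is an isometry of $T$.

Since $T_4/(t^2-1)T_4=T_2$ has order prime to $q$, the map $t^2-1$ is surjective on $T$, hence invertible. As $t^4=1$, it follows that $t^2=-1$ on $T$. Now apply Lemma 3.2. ∎

### 3.2. Values of iterated commutators

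Define words $w_n$ in $2^n$ variables by $w_0=x_1$ and
$$w_{n+1}=w_n([x_1,x_2],[x_3,x_4],\dots).$$

Let $V=\{e,u,v,uv\}\cong\mathbb Z_2\oplus\mathbb Z_2$. If $G$ permutes $\Omega$, the wreath product $G\wr V$ permutes $\Omega\times V$. It is generated by the translations by $V$ and the elements $g_z$, for $g\in G$ and $z\in V$, where $g_z$ acts as $g$ on $\Omega\times\{z\}$ and trivially elsewhere. If $G$ is a 2-group, so is $G\wr V$.

Let $G_0$ be the dihedral group of order 8 generated by $(1\,3)$ and $(1\,2)(3\,4)$, and put $G_{n+1}=G_n\wr V$.

**Lemma 3.3.** *Some value of $w_n$ in $G_n$ has exactly one cycle of length 4, and all its other cycles have length at most 2.*

*Proof.* We have $z g_e z=g_z$, and elements with different subscripts commute. For any $g,h\in G$ this gives
$$[g_eu,\;h_ev]=g_e\,h_u\,g_v^{-1}\,h_e^{-1}=(gh^{-1})_e\,h_u\,g_v^{-1},\tag{1}$$
$$\big[[g_e,u],[h_e,v]\big]=[\,g_eg_u^{-1},\;h_eh_v^{-1}\,]=[g,h]_e.\tag{2}$$

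Take $g=(1\,3)$ and $h=(1\,2)(3\,4)$. Then $gh^{-1}$ is a 4-cycle, which settles $n=0$. The commutator (1) has nontrivial cycles of lengths $4,2,2,2$, which settles $n=1$.

Now let $n\ge1$, and let $\gamma=w_n(y_1,y_2,\dots)$ in $G_n$. Replace $y_j$ by $[(y_j)_e,u]$ for odd $j$, and by $[(y_j)_e,v]$ for even $j$. The result is a value of $w_{n+1}$ in $G_{n+1}$. By (2), each innermost commutator $[y_{2j-1},y_{2j}]$ has become $[y_{2j-1},y_{2j}]_e$. So this value is $\gamma_e$, which has the same nontrivial cycles as $\gamma$. ∎

### 3.3. Proof of Theorem 1.2

The $n$th Bing double of the unknot is a trivial link. Infecting it by $K$ along a meridian $\alpha$ of the original unknot produces $BD_n(K)$. So if $M$ is the zero-surgery manifold of the trivial link, then $M(K)$ is that of $BD_n(K)$.

The group $\pi_1(M)$ is free on suitable meridians $x_1,\dots,x_{2^n}$, in terms of which $\alpha=w_n$. This standard description comes from iterating the fact that each Borromean ring is a commutator of meridians of the other two.

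Send the $x_j$ to the elements of $G_n$ supplied by Lemma 3.3. This defines a 2-cover $\tilde M$. Its components have free fundamental groups, so $H_1(\tilde M)$ is torsion free. By Proposition 3.1, the 2-cover $\tilde M(K)$ of $M(K)$ has a linking form that is not metabolic. By Theorem 2.3, $BD_n(K)$ is not slice. ∎

## 4. Linking forms and $(n)$-solvable links

Recall from [8, 9] that if a link is $(k)$-solvable, then its zero-surgery manifold $M$ bounds a 4-manifold $W$ with the following properties. Put $\pi=\pi_1(W)$.

- The inclusion induces an isomorphism $H_1(M)\cong H_1(W)$.
- There are classes $\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W;\mathbb Z[\pi/\pi^{(k)}])$, with $2r=b_2(W)$, whose equivariant intersections are $\ell_i\cdot\ell_j=0$ and $\ell_i\cdot d_j=\delta_{ij}$.

The remaining conditions in the definition will not be needed.

### 4.1. An obstruction to being solvable

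For a group $G$, let $G_{(0)}=G$, and let $G_{(j+1)}$ be generated by the squares in $G_{(j)}$. Then $G_{(j)}/G_{(j+1)}=H_1(G_{(j)};\mathbb Z_2)$, and $G_{(j)}$ contains the derived subgroup $G^{(j)}$. The argument below is a version of those in [1, Section 8] and [6].

**Theorem 4.1.** *Let $M$ be the zero-surgery manifold of a $(k)$-solvable link, and let $G$ be a 2-group of permutations with $G_{(k)}=1$. Then every cover defined by a homomorphism $\pi_1(M)\to G$ has a metabolic linking form.*

*Proof.* Let $W$ be as above. Since $H_1(W,M)=0$, the group $H_2(W)\cong H^2(W,M)$ is torsion free. So is $H_1(W)$, and therefore $b_2(W;\mathbb Z_2)=2r$.

Consider a connected 2-cover $\tilde W$ of degree $N$ with $\pi_1(\tilde W)\supset\pi^{(k)}$. Translate the $\ell_i$ and $d_i$ by representatives of the $N$ cosets of $\pi_1(\tilde W)$, and project them to $\tilde W$. The projections of two classes $x,y$ have intersection number $\sum_\gamma x\cdot\gamma y$, summed over $\gamma\in\pi_1(\tilde W)/\pi^{(k)}$. We thus obtain $2rN$ classes with intersection matrix $\left[\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right]$.

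By Lemma 2.1, $b_2(\tilde W)\le b_2(\tilde W;\mathbb Z_2)\le2rN$. So these classes form bases of $H_2(\tilde W)/\mathrm{Tors}$ and of $H_2(\tilde W;\mathbb Z_2)$, and both intersection forms are nonsingular. This has two consequences.

(a) $\tilde W$ satisfies the hypothesis of Lemma 2.2.

(b) $H_1(\partial\tilde W;\mathbb Z_2)\to H_1(\tilde W;\mathbb Z_2)$ is an isomorphism. It is injective because the mod 2 form is nonsingular. It is surjective because $H_1(\tilde W,\partial\tilde W;\mathbb Z_2)=0$ by Lemma 2.1.

Put $\Gamma=\pi_1(M)$. We claim that $\Gamma/\Gamma_{(j)}\cong\pi/\pi_{(j)}$ for $j\le k$. Suppose this holds for some $j<k$. The cover of $W$ corresponding to $\pi_{(j)}$ is a 2-cover, and its boundary is the connected cover corresponding to $\Gamma_{(j)}$. By (b), $\Gamma_{(j)}/\Gamma_{(j+1)}\cong\pi_{(j)}/\pi_{(j+1)}$. The five lemma completes the induction.

Consequently any homomorphism $\Gamma\to G$ extends to one on $\pi$ that kills $\pi^{(k)}$. Apply (a) to each component of the resulting cover of $W$. ∎

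### 4.2. Proof of Theorem 1.3

Take $K=K_a$ with $a>0$ and $a\equiv10\bmod18$. Then $2a^2+1\equiv3\bmod9$, so $(*)$ holds with $q=3$.

We have $(G_0)_{(2)}=1$ and $(G\wr V)_{(1)}\subset G^4$, so $(G_n)_{(n+2)}=1$. Theorem 4.1, applied to the cover of Section 3.3, shows that $BD_n(K)$ is not $(n+2)$-solvable.

These covers have fixed degree $4^{n+1}$, and the order of their torsion is unbounded as $a$ grows. A given closed manifold has only finitely many covers of that degree, so infinitely many different links occur.

The other properties are standard. Since $\Delta_K(-1)\equiv1\bmod 8$, the knot $K$ has Arf invariant zero. Infecting a slice link by such a knot, along an unknotted curve in the $n$th derived subgroup of the link group, gives an $(n)$-solvable link ([7]; see also [9, Proposition 3.1]). Also, the analogue of $f$ for link exteriors maps the group of $BD_n(K)$ onto a free group, taking meridians to a basis. So $BD_n(K)$ is a boundary link.

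For the 2-torsion property, place the Borromean rings as ellipses in the three coordinate planes. Reflection in the plane of one ring fixes that ring and reverses the other two. It therefore gives a symmetry of the Bing pattern that preserves the meridian of the solid torus, reverses its longitude, and reverses both components.

Hence if an orientation-reversing homeomorphism of $S^3$ reverses each component of a link, the same is true for its Bing double. Since $K$ is negatively amphichiral, $L=BD_n(K)$ is isotopic to its reversed mirror image $-L$. Finally, $L\mathbin\#-L$ is ribbon for mirror-image disk basings. ∎

## 5. Homology cobordism

### 5.1. Proof of Theorem 1.4

Write $M=\mathbb{RP}^3\mathbin\#\mathbb{RP}^3$ as the quotient of $S^2\times\mathbb R$ by the infinite dihedral group generated by
$$x(z,s)=(-z,-s),\qquad y(z,s)=(-z,1-s).$$
Let $\alpha$ be the image of $\{z_0\}\times\mathbb R$, with the product framing. It represents $(xy)^{\pm1}$. Put
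$$a_0=0,\qquad a_j=\prod_{l<j}(2a_l^2+1)(4a_l^2+1),\qquad \Sigma_j=M(K_{a_j}).$$
Then $\Sigma_0=M$, and $f\colon\Sigma_j\to\Sigma_0$ is a homology equivalence.

*Distinct homology cobordism classes.* Let $l<j$. Since $a_j$ is odd, $K_{a_j}$ satisfies $(*)$ for some $q$. This prime does not divide $a_j$, so it does not divide $(2a_l^2+1)(4a_l^2+1)$.

Define a four-fold cover $\tilde M$ by $x\mapsto(1\,3)$ and $y\mapsto(1\,2)(3\,4)$, so that $\alpha$ acts as a 4-cycle. Its fundamental group contains an involution and is again infinite dihedral, so $H_1(\tilde M)=\mathbb Z_2\oplus\mathbb Z_2$. By Proposition 3.1, the pullback $\tilde\Sigma_j$ is a rational homology sphere whose linking form is not metabolic at $q$.

Suppose $W$ is a homology cobordism from $\Sigma_j$ to $\Sigma_l$. By (S), the cover extends to a cover $\tilde W$ with monodromy in $G_0$. Lemma 2.1 gives $H_*(\tilde W,\tilde\Sigma_j;\mathbb Z_2)=0$, so $b_2(\tilde W)=0$. By Lemma 2.2, the linking form of $\tilde\Sigma_j\sqcup-\tilde\Sigma_l$ is metabolic.

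By (S) again, $\tilde\Sigma_l$ is pulled back from a cover of $M$ with monodromy in $G_0$. No subgroup of the infinite dihedral group has odd torsion in its abelianization. So $H_1(\tilde\Sigma_l)$ has no $q$-torsion, by Proposition 3.1(1). The form of $\tilde\Sigma_j$ is then metabolic at $q$, a contradiction.

*Vanishing of signature invariants.* A reflection of $S^2$ fixing $z_0$ induces an orientation-reversing homeomorphism of $M$. It acts trivially on $\pi_1(M)$, fixes $\alpha$, and reverses the meridian of $\alpha$. It matches the negative amphichirality of $K_{a_j}$ along the gluing torus. Thus $\Sigma_j$ has an orientation-reversing homeomorphism $\tau$ with $f_*\tau_*=f_*$ on $\pi_1$.

A surjection of finitely presented groups that is bijective on $H_1$ and onto on $H_2$ induces an isomorphism of algebraic closures [2, 13]. This applies to $f_*$. So $\tau$ preserves every character of $\pi_1(\Sigma_j)$ and every representation factoring through its closure. The corresponding multisignatures and $\tilde\eta$-invariants change sign with the orientation, and hence vanish.

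Since $b_1(\Sigma_j)=0$, the torsion-free derived series of $\pi_1(\Sigma_j)$ is constant. So the invariants $\rho_n$ of [12] belong to the trivial cover and vanish as well. ∎

### 5.2. Invariance of intersection form defects

Let $d$ be a power of $p$, and suppose that a closed 3-manifold $M$ with a character $\phi\colon\pi_1(M)\to\mathbb Z_d$ bounds $X$ over $\mathbb Z_d$. Cha's invariant $\lambda(M,\phi)$ is the Witt class of the nonsingular part of the $\mathbb Q(\zeta_d)$-valued intersection form of $X$, minus $\sigma(X)\langle1\rangle$.

This is independent of $X$. By Novikov additivity it suffices to see that the difference vanishes for closed $X$, where it is a bordism invariant. Since $H_4(\mathbb Z_d)=0$ and $\Omega_1=\Omega_2=\Omega_3=0$, a closed $X$ is bordant to a manifold with trivial character, for which the difference is zero.

**Theorem 5.1** (Cha [1, Theorem 1.1]). *Let $W$ be a $\mathbb Z_p$-homology cobordism from $M$ to $M'$. Let $M_n\to\dots\to M_0=M$ be a tower defined by surjections $\phi_j\colon\pi_1(M_j)\to\Gamma_j$ onto abelian $p$-groups, and let $\Gamma_n=\mathbb Z_d$. Then $W$ determines a unique tower $M'_n\to\dots\to M'_0=M'$ and bijections*
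$$f_j\colon\operatorname{Hom}(\pi_1(M_j),\Gamma_j)\to\operatorname{Hom}(\pi_1(M'_j),\Gamma_j)$$
*such that $f_j(\phi_j)$ defines $M'_{j+1}$. For each $\phi\colon\pi_1(M_n)\to\mathbb Z_d$, if either of $\lambda(M_n,\phi)$ and $\lambda(M_n',f_n(\phi))$ is defined, then both are, and they are equal.*

*Proof.* This is Cha's argument, shortened by Lemma 2.1. That lemma shows that a $p$-cover of a $\mathbb Z_p$-homology cobordism is again one.

Start with $W_0=W$. Given such a cobordism $W_j$ from $M_j$ to $M'_j$, restriction gives isomorphisms
$$H^1(M_j;\Gamma_j)\cong H^1(W_j;\Gamma_j)\cong H^1(M'_j;\Gamma_j).$$
Let $f_j$ be their composite, and let $W_{j+1}$ be the cover defined by the extension of $\phi_j$. Its second end is $M'_{j+1}$, which is connected because $M_{j+1}$ is.

Finally, $\phi$ extends over $W_n$, and the associated $\mathbb Z_d$-cover is a rational homology cobordism. As $\mathbb Q(\zeta_d)$ is a summand of $\mathbb Q[\mathbb Z_d]$, we get $H_*(W_n,M_n;\mathbb Q(\zeta_d))=0$. So both intersection forms of $W_n$ vanish. Attaching $W_n$ to a null-bordism of either end gives a null-bordism of the other with the same defect. ∎
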